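\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\doc}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rd{\R^d}
\def\e{\varepsilon}
\def\ii{{\rm i}}
\def\per{{\rm per}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{A short proof of improved resolvent approximations\\ for fourth-order periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
Let $A_\e$ be a selfadjoint fourth-order elliptic operator in $\rd$ with measurable $\e$-periodic coefficients. We give an elementary proof of Pastukhova's approximation of $(A_\e+1)^{-1}$ with error $O(\e^3)$ in the operator $L^2$-norm, and remove a term that entered its statement through a sign slip. After the Floquet transform, the proof consists in substituting three test functions into one integral identity. The same computation gives the error $O(\e^4)$ with one more corrector, and the $H^2$-approximation of order $\e^2$.
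\par
\end{footnotesize}

\section{Introduction}

This note concerns the operator
\[
A_\e=D_{ij}\,a_{ijst}(x/\e)\,D_{st},\qquad D_{ij}=\frac{\partial^2}{\partial x_i\partial x_j},\qquad \e\in(0,1),
\]
in $L^2(\rd)$, where the tensor $a$ is real, symmetric, periodic, bounded and positive definite. As $\e\to0$, its resolvent converges strongly to that of a homogenized operator $\hat A$ with constant coefficients \cite{ZKOK}. The difference of the two resolvents is $O(\e)$ in the operator norm \cite{V,KS,P16}, and for the present class of tensors it is even $O(\e^2)$ \cite{PMSb}. The next term was found by Pastukhova \cite{P}:
\begin{equation}\label{1.1}
(A_\e+1)^{-1}=(\hat A_\e+1)^{-1}+\e^2(K_2+K_2^*+L)+O(\e^3).
\end{equation}
The operators on the right are recalled in Section 2. Our aim is a short proof of (\ref{1.1}), with the operators, the hypotheses and the dependence of constants of \cite{P}.

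One correction is necessary. In the main theorem of \cite{P}, which closes Section 5 there, the bracket in (\ref{1.1}) contains the further summand $2M_\e$, where $M_\e=-\frac18\Delta(\hat A_\e+1)^{-1}$. With this summand the statement is false, already for constant coefficients. It comes from a sign slip in the last step of the proof, and the relation established in \cite{P} just before that step is equivalent to (\ref{1.1}); see Remark 1.

Two routes to estimates of this accuracy are known for $A_\e$. In \cite{P}, an approximation in the $H^2$-norm is justified first, by means of two families of matrix potentials and a calculus of iterated Steklov averages. Its discrepancy is then paired, term by term, with the approximate solution of a dual problem. Sloushch and Suslina \cite{SS20,SS23} treat systems of order $2p$ and obtain expansions of a different form with errors down to $O(\e^{2p})$. Their proofs rest on a spectral perturbation theory for polynomial operator pencils \cite{SS22}.

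We need neither apparatus. The Floquet transform reduces the resolvent equation to an integral identity for a periodic function $u$. The cell solutions provide an approximate Bloch wave $\psi$ with mean value $\la\psi\ra=1$. We test the identity with
\[
u,\qquad u-\la u\ra\psi,\qquad \psi .
\]
The first substitution bounds $u$, the second shows that $u=\la u\ra\psi+O(\e^4)$, and the third determines the number $\la u\ra$. This works for all quasimomenta at once, and no eigenvalues, spectral projections or contour integrals occur. The origins of the ingredients are indicated in Remark 3.

\section{Setting of the problem}

{\bf 2.1.} Let $Y=[-\frac12,\frac12)^d$, and let $\la\cdot\ra$ be the mean over $Y$. Repeated coordinate indices are summed from $1$ to $d$. We write $D_{i\ldots k}=\partial_i\cdots\partial_k$ and $Dv=\{D_{ij}v\}$. For matrices, $X\cdot X'=X_{ij}X'_{ij}$ and $D^*X=D_{ij}X_{ij}$.

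The tensor $a(y)$ is real, measurable and $1$-periodic, and for some $\lambda>0$
\begin{equation}\label{2.1}
a_{ijst}=a_{stij}=a_{jist},\qquad \lambda|X|^2\le a(y)X\cdot X\le\lambda^{-1}|X|^2
\end{equation}
for all real symmetric matrices $X$. The operator $A_\e=D^*a(x/\e)D$ is defined by its quadratic form on $H^2(\rd)$. All constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and $\lambda$.

\medskip
{\bf 2.2.} The approximation is built from periodic functions $N^{ij}$, $N^{ijk}$ and constant tensors $\hat a$, $b$, $c$, which are defined in Section 3.1 exactly as in \cite{P}. Put
\begin{equation}\label{2.2}
\hat A=D^*\hat aD,\qquad \hat A_\e=\hat A+\e\, b^{ijk}_{st}D_{ijkst},\qquad \hat R=(\hat A_\e+1)^{-1}.
\end{equation}
We shall see that the fifth-order term vanishes, so that $\hat A_\e=\hat A$. With the Steklov average $S^\e v(x)=\int_Yv(x-\e\omega)\,d\omega$, the correctors are
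\begin{equation}\label{2.3}
\begin{gathered}
K_2=N^{ij}(x/\e)S^\e D_{ij}\hat R,\qquad K_3=N^{ijk}(x/\e)S^\e D_{ijk}\hat R,\\
L=\hat R\,c_{ijkpmn}D_{ijkpmn}\hat R .
\end{gathered}
\end{equation}
The estimate to be proved is
\begin{equation}\label{2.4}
\|(A_\e+1)^{-1}-\hat R-\e^2(K_2+K_2^*+L)\|_{L^2(\rd)\to L^2(\rd)}\le C\e^3 .
\end{equation}
It takes no more work to keep one more term and prove
\begin{equation}\label{2.5}
\|(A_\e+1)^{-1}-\hat R-\e^2(K_2+K_2^*+L)-\e^3(K_3+K_3^*)\|_{L^2(\rd)\to L^2(\rd)}\le C\e^4 .
\end{equation}

The function $\psi$ is constructed in Section 3, and Section 4 transfers all the operators to the cell. Estimates (\ref{2.4}) and (\ref{2.5}) form Theorem \ref{th}, proved in Section 5. Section 6 recovers the $H^2$-approximation of \cite{P} as a by-product, and Section 7 contains comments.

\section{Cell problems}

From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of the complex space $L^2(Y)$. By $\tilde H^2_\per$ we denote the subspace of functions with zero mean in $H^2_\per=H^2_\per(Y)$.

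\medskip
{\bf 3.1. Definitions.} Let $e^k$ be the coordinate vectors and $e^{ij}=e^i\otimes e^j$. The first cell problem and the associated quantities are
\begin{equation}\label{3.1}
\begin{gathered}
N^{ij}\in\tilde H^2_\per,\qquad D^*h^{ij}=0,\qquad h^{ij}:=a(DN^{ij}+e^{ij}),\\
\hat ae^{ij}=\la h^{ij}\ra,\qquad g^{ij}=h^{ij}-\hat ae^{ij}.
\end{gathered}
\end{equation}
Fix any real matrices $G^{ij,st}=\{G^{ij,st}_{km}\}_{k,m}$ with entries in $\tilde H^2_\per$ such that
\begin{equation}\label{3.2}
G^{ij,st}_{km}=G^{ij,st}_{mk}=-G^{ij,km}_{st},\qquad D^*G^{ij,st}=g^{ij}_{st},\qquad \|G^{ij,st}\|_{H^2(Y)}\le C.
\end{equation}
They exist: the periodic solution $\Phi$ of $\Delta^2\Phi=g^{ij}$ with zero mean is a symmetric matrix with $D^*\Phi=0$, and one may take $G^{ij,st}_{km}=D_{km}\Phi_{st}-D_{st}\Phi_{km}$. The second cell problem is
\begin{equation}\label{3.3}
\begin{gathered}
N^{ijk}\in\tilde H^2_\per,\quad D^*h^{ijk}=0,\quad h^{ijk}:=a(DN^{ijk}+2\nabla N^{ij}\otimes e^k)+2\partial_mG^{ij,km},\\
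b^{ijk}=\la h^{ijk}\ra,\qquad g^{ijk}=h^{ijk}-b^{ijk}.
\end{gathered}
\end{equation}
By the Lax--Milgram lemma, (\ref{3.1}) and (\ref{3.3}) have unique solutions. These are real, and their $H^2$-norms are at most $C$. Finally,
\begin{equation}\label{3.4}
c_{ijkpmn}=2\la g^{ijk}_{pq}\partial_qN^{mn}\ra-2\la g^{mn}_{qp}\partial_qN^{ijk}\ra-\la g^{mn}_{kp}N^{ij}\ra-\la g^{ij}_{kp}N^{mn}\ra .
\end{equation}

\medskip
{\bf 3.2. Identities.} Only the contractions of these objects with a vector $\xi\in\rd$ will matter. Put
\[
N_2=N^{ij}\xi_i\xi_j,\qquad N_3=N^{ijk}\xi_i\xi_j\xi_k,
\]
and form $g_2$, $g_3$, $b_3$, $G^{st}$ from $g^{ij}$, $g^{ijk}$, $b^{ijk}$, $G^{ij,st}$ in the same way. We display the argument $\xi$ only when needed. Let
\[
\Xi=\xi\otimes\xi,\qquad Ev=\xi\otimes\nabla v+\nabla v\otimes\xi,\qquad [X,X']=\la aX\cdot\overline{X'}\ra,
\]
\[
\Lambda=\hat a\Xi\cdot\Xi,\qquad \Lambda_5=b_3\cdot\Xi,\qquad \Lambda_6=c_{ijkpmn}\xi_i\xi_j\xi_k\xi_p\xi_m\xi_n .
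\]
Thus $\hat A_\e$ has the symbol $\Lambda+\ii\e\Lambda_5$. The real symmetric matrices
\[
X_2=DN_2+\Xi,\quad X_3=DN_3+EN_2,\quad X_4=EN_3+N_2\Xi,\quad X_5=N_3\Xi
\]
are homogeneous in $\xi$, and $\|X_l\|\le C|\xi|^l$.

\begin{lemma}\label{lem1}
For all $\xi\in\rd$ and $v\in H^2_\per$,
\begin{gather}
[X_2,Dv]=0,\qquad [X_3,Dv]=[X_2,Ev],\label{3.5}\\
\Lambda=[X_2,X_2]\ge\lambda|\xi|^4,\qquad \Lambda_5=0,\qquad \Lambda_6=[X_3,X_3]-2[X_2,X_4].\label{3.6}
\end{gather}
In particular, $\hat A_\e=\hat A$.
\end{lemma}

\doc By definition, $g_2=aX_2-\hat a\Xi$ and $g_3=aX_3+H-b_3$, where $H$ is the symmetric matrix with entries $H_{st}=2\xi_k\partial_mG^{km}_{st}$. For smooth real periodic $v$, integration by parts and (\ref{3.2}) give
\begin{align*}
\la H\cdot Dv\ra&=-2\xi_k\la (D^*G^{km})\,\partial_mv\ra=-\la g_2\cdot Ev\ra=-[X_2,Ev],\\
\la H\cdot Ev\ra&=-4\la G^{km}_{st}\,\xi_k\xi_sD_{mt}v\ra=0 .
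\end{align*}
The last sum vanishes because it changes sign when the pairs $(k,m)$ and $(s,t)$ are interchanged. Both formulas extend to real $v\in H^2_\per$ by density. By the first of them, (\ref{3.5}) is just the weak form of the equations $D^*g_2=0$ and $D^*g_3=0$.

From (\ref{3.5}) we get
\begin{align*}
\Lambda&=[X_2,\Xi]=[X_2,X_2]\ge\lambda|\la X_2\ra|^2=\lambda|\xi|^4,\\
\Lambda_5&=[X_3,\Xi]=[X_3,X_2-DN_2]=[X_2,X_3-EN_2]=[X_2,DN_3]=0 .
\end{align*}
The matrices $EN_2$, $EN_3$, $N_2\Xi$ have zero mean, and $\la H\cdot EN_2\ra=0$. Hence (\ref{3.4}) gives
\begin{align*}
\Lambda_6&=\la g_3\cdot EN_2\ra-\la g_2\cdot EN_3\ra-2\la g_2\cdot N_2\Xi\ra\\
&=[X_3,EN_2]-[X_2,EN_3]-2[X_2,N_2\Xi].
\end{align*}
Adding $[X_3,DN_3]-[X_2,EN_3]=0$, we obtain the last formula in (\ref{3.6}). \fin

{\bf 3.3. The approximate Bloch wave.} Let $Q=[-\pi,\pi)^d$ and
\[
D_\xi=(\nabla+\ii\xi)\otimes(\nabla+\ii\xi)=D+\ii E-\Xi,\qquad a_\xi(u,v)=[D_\xi u,D_\xi v],
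\]
\[
\psi=1+w,\qquad w=-N_2-\ii N_3 .
\]

\begin{lemma}\label{lem2}
For $\xi\in Q$ and $v\in H^2_\per$,
\[
|a_\xi(\psi,v)|\le C|\xi|^4\|v\|_{H^2(Y)},\qquad a_\xi(\psi,\psi)=\Lambda+\Lambda_6+O(|\xi|^8),\qquad \|\psi\|^2=1+O(|\xi|^4).
\]
\end{lemma}

\doc Multiplying out, we find
\begin{equation}\label{3.7}
D_\xi\psi=-X_2-\ii X_3+X_4+\ii X_5 .
\end{equation}
The terms of $a_\xi(\psi,v)$ of degree less than four in $\xi$ are therefore
\[
-[X_2,Dv]+\ii\bigl([X_2,Ev]-[X_3,Dv]\bigr),
\]
and they vanish by (\ref{3.5}). This proves the first claim. Separating the real and imaginary parts in (\ref{3.7}) gives
\[
a_\xi(\psi,\psi)=[X_2-X_4,X_2-X_4]+[X_3-X_5,X_3-X_5],
\]
so the second claim follows from (\ref{3.6}). The third holds because $\la w\ra=0$ and $\|w\|\le C|\xi|^2$. \fin

\section{Floquet transform and smoothing}

{\bf 4.1. The resolvent on the cell.} We expand periodic functions as $v=\sum_zv_ze_z$, where $e_z(y)=e^{\ii z\cdot y}$ and $z\in2\pi\Z^d$. For $F\in C_0^\infty(\rd)$, the scaled Floquet transform is
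\begin{equation}\label{4.1}
(UF)(\xi,y)=\Bigl(\frac{\e}{2\pi}\Bigr)^{d/2}\sum_{n\in\Z^d}F(\e(y+n))\,e^{-\ii\xi\cdot(y+n)},\qquad \xi\in Q,\quad y\in Y.
\end{equation}
Its $z$th Fourier coefficient in $y$ is $\e^{-d/2}$ times the Fourier transform of $F$ at the point $(\xi+z)/\e$. By Plancherel's theorem, $U$ extends to a unitary map of $L^2(\rd)$ onto $L^2(Q\times Y)$, and a Fourier multiplier with symbol $\mu(\e\,\cdot)$ becomes the map $e_z\mapsto\mu(\xi+z)e_z$. In particular, $U$ maps $H^2(\rd)$ onto $L^2(Q;H^2_\per)$ and turns $\e^2D$ into $D_\xi$. Since (\ref{4.1}) acts separately for each $y$, multiplication by a periodic function of $x/\e$, bounded or not, becomes multiplication by the same function of $y$.

Thus each operator of Section 2 becomes a family of operators in $L^2(Y)$ indexed by $\xi\in Q$, called its \emph{fibres}. The norm of the operator is at most the supremum of the norms of its fibres, and the adjoint operator has the adjoint fibres. Transforming the weak form of the resolvent equation, we see that the fibre of $(A_\e+1)^{-1}$ sends $f\in L^2(Y)$ to the solution $u\in H^2_\per$ of
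\begin{equation}\label{4.2}
a_\xi(u,\varphi)+\e^4(u,\varphi)=\e^4(f,\varphi)\qquad\forall\varphi\in H^2_\per .
\end{equation}

We have $\|D_\xi v\|^2=\sum_z|\xi+z|^4|v_z|^2$. For $\xi\in Q$, a comparison of coordinates shows that $|\xi+z|\ge|\xi|$ and $|\xi+z|\ge|z|/2$. Consequently,
\begin{equation}\label{4.3}
\lambda|\xi|^4\|v\|^2\le a_\xi(v,v)\quad\forall v\in H^2_\per,\qquad
\|v\|^2_{H^2(Y)}\le Ca_\xi(v,v)\quad\forall v\in\tilde H^2_\per .
\end{equation}

\medskip
{\bf 4.2. The correctors on the cell.} The Fourier multipliers $\hat R$, $\e^2L$ and $S^\e$ correspond to $\mu=\rho$, $\mu=-\rho\tau$ and $\mu=\sigma$ respectively, where
\[
\rho(\eta)=\frac{\e^4}{\e^4+\Lambda(\eta)},\qquad \tau(\eta)=\frac{\Lambda_6(\eta)}{\e^4+\Lambda(\eta)},\qquad
\sigma(\eta)=\int_Ye^{-\ii\eta\cdot\omega}d\omega=\prod_{j=1}^d\frac{\sin(\eta_j/2)}{\eta_j/2}.
\]
By (\ref{3.6}), for all $\eta\in\rd$,
\begin{equation}\label{4.4}
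|\tau(\eta)|\le C|\eta|^2,\qquad \rho(\eta)|\eta|^l\le C\e^l\quad(0\le l\le4).
\end{equation}
The numbers $\sigma(\xi+z)$ are the Fourier coefficients of the function $e^{-\ii\xi\cdot\omega}$ on $Y$. Their squares therefore sum to $1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{4.5}
\sum_z|\sigma(\xi+z)f_z|\le\|f\| .
\end{equation}

\begin{lemma}\label{lem3}
Up to errors $O(\e^4)$ in the operator norm, the fibres of $\hat R$, $\e^2L$ and $\e^lK_l$, $l=2,3$, send $f$ to
\[
\rho\la f\ra,\qquad -\rho\tau\la f\ra,\qquad \ii^l\rho\la f\ra N_l
\]
respectively, where $\rho$, $\tau$, $N_l$ are taken at $\xi$. Moreover, $\|K_l\|_{L^2(\rd)\to L^2(\rd)}\le C$.
\end{lemma}

\doc With $\eta=\xi+z$, the exact images of $f$ are
\[
\sum_z\rho(\eta)f_ze_z,\qquad -\sum_z\rho(\eta)\tau(\eta)f_ze_z,\qquad \ii^l\sum_z\rho(\eta)\sigma(\eta)f_zN_l(\eta)e_z .
\]
If $z\ne0$, then $|\eta|\ge\pi$, so $\rho(\eta)$, $|\rho(\eta)\tau(\eta)|$ and $\rho(\eta)\|N_l(\eta)\|$ are all at most $C\rho(\eta)|\eta|^4\le C\e^4$. Hence the terms with $z\neq0$ contribute $O(\e^4\|f\|)$, by orthogonality in the first two sums and by (\ref{4.5}) in the third. For $z=0$ we have $f_0=\la f\ra$ and $\sigma(\xi)=1+O(|\xi|^2)$. Omitting the factor $\sigma(\xi)$ thus costs at most $C\rho|\xi|^{l+2}\|f\|\le C\e^4\|f\|$. The bound for $K_l$ follows from $\rho\|N_l\|\le C\e^l$. \fin

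\section{$L^2$-estimate with correctors}

Fix $\xi\in Q$ and $f\in L^2(Y)$ with $\|f\|=1$. Write the solution of (\ref{4.2}) as
\[
u=\alpha\psi+v,\qquad \alpha=\la u\ra .
\]
Since $\la\psi\ra=1$, the function $v$ belongs to $\tilde H^2_\per$.

\medskip
$1^\circ$ Take $\varphi=u$ in (\ref{4.2}). The first inequality in (\ref{4.3}) gives $(\lambda|\xi|^4+\e^4)\|u\|\le\e^4$. As $|\alpha|\le\|u\|$, we obtain
\begin{equation}\label{5.1}
\|u\|\le1,\qquad |\xi|^4|\alpha|\le C\e^4 .
\end{equation}

$2^\circ$ Take $\varphi=v$. By Lemma \ref{lem2} and (\ref{5.1}),
\[
a_\xi(v,v)=\e^4(f-u,v)-\alpha\,a_\xi(\psi,v)\le C\e^4\|v\|_{H^2(Y)} .
\]
The second inequality in (\ref{4.3}) now yields
\begin{equation}\label{5.2}
\|v\|_{H^2(Y)}\le C\e^4 .
\end{equation}

$3^\circ$ Take $\varphi=\psi$:
\[
\alpha\bigl(a_\xi(\psi,\psi)+\e^4\|\psi\|^2\bigr)=\e^4(f,\psi)-a_\xi(v,\psi)-\e^4(v,\psi).
\]
We apply Lemma \ref{lem2}, using (\ref{5.1}) on the left and (\ref{5.2}) on the right, and get
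\[
\alpha\,(\e^4+\Lambda+\Lambda_6)=\e^4(f,\psi)+O\bigl(\e^4(\e^4+|\xi|^4)\bigr).
\]
Division by $\e^4+\Lambda\ge\e^4+\lambda|\xi|^4$ gives $(1+\tau)\alpha=\rho\,(f,\psi)+O(\e^4)$. Multiply this by the bounded number $1-\tau$. Since $\tau^2|\alpha|\le C|\xi|^4|\alpha|\le C\e^4$, the result is
\begin{equation}\label{5.3}
\alpha=\rho\,(1-\tau)(f,\psi)+O(\e^4).
\end{equation}

$4^\circ$ By (\ref{5.2}) and (\ref{5.3}),
\[
u=\rho\,(1-\tau)\bigl(\la f\ra+(f,w)\bigr)(1+w)+O(\e^4)\quad\mbox{in }L^2(Y).
\]
Each of $\tau$, $(f,w)$ and $w$ is $O(|\xi|^2)$, and $\rho|\xi|^4\le C\e^4$. Products containing two or three of these factors can therefore be absorbed in the remainder, which leaves
\[
u=\rho\la f\ra-\rho\tau\la f\ra+\rho\la f\ra w+\rho\,(f,w)+O(\e^4).
\]
By Lemma \ref{lem3}, the first three terms are, up to $O(\e^4)$, the fibres of $\hat R$, $\e^2L$ and $\e^2K_2+\e^3K_3$ applied to $f$. The map $f\mapsto\rho\,(f,w)$ is adjoint to $f\mapsto\rho\la f\ra w$, so the fourth term corresponds to $\e^2K_2^*+\e^3K_3^*$. All the bounds are uniform in $\xi\in Q$, and (\ref{2.5}) follows. Since $K_3$ is uniformly bounded, so does (\ref{2.4}). We have proved the following.

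\begin{theorem}\label{th}
Let the real measurable periodic tensor $a$ satisfy (\ref{2.1}). Let $\hat R=(\hat A_\e+1)^{-1}$, $K_2$, $K_3$ and $L$ be given by (\ref{2.2}), (\ref{2.3}) and (\ref{3.1})--(\ref{3.4}). Then $\hat A_\e=\hat A$, and estimates (\ref{2.4}) and (\ref{2.5}) hold for all $\e\in(0,1)$ with a constant depending only on $d$ and $\lambda$.
\end{theorem}

\section{$H^2$-estimate}

The next result is the starting point of the proof in \cite{P}, where it is stated in Section 2. We have not used it, but it can be read off from Section 5.

\begin{theorem}
For $F\in L^2(\rd)$ put
\[
\tilde u^\e=\bigl(1+\e^2N^{ij}(x/\e)D_{ij}+\e^3N^{ijk}(x/\e)D_{ijk}\bigr)(S^\e)^3\hat RF .
\]
Then $\|(A_\e+1)^{-1}F-\tilde u^\e\|_{H^2(\rd)}\le C\e^2\|F\|_{L^2(\rd)}$.
\end{theorem}

\doc We keep the notation of Section 5 and write $\eta=\xi+z$. The fibre of $F\mapsto\tilde u^\e$ sends $f$ to $\tilde u=\sum_z\sigma(\eta)^3\rho(\eta)f_z\psi(\eta)e_z$. We must show that
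\[
\|u-\tilde u\|\le C\e^2,\qquad \|D_\xi(u-\tilde u)\|\le C\e^4 .
\]
For $z\ne0$, the norms of $\psi(\eta)e_z$ and of $D_\xi(\psi(\eta)e_z)=e_zD_\eta\psi(\eta)$ are at most $C|\eta|^5$, by (\ref{3.7}). Since $|\eta|\sigma(\eta)^2\le C$, it follows from (\ref{4.4}) and (\ref{4.5}) that these terms contribute $O(\e^4)$ to both norms. The rest of $u-\tilde u$ is $v+\beta\psi$, where $\beta=\alpha-\sigma(\xi)^3\rho\la f\ra$. By (\ref{5.3}), $\beta=O(\rho|\xi|^2+\e^4)$, so $|\beta|\le C\e^2$ and $|\xi|^2|\beta|\le C\e^4$. It remains to use (\ref{5.2}) and $\|D_\xi\psi\|\le C|\xi|^2$. \fin

\section{Remarks}

\textbf{Remark 1.} We return to the summand $2M_\e$ in \cite{P}. (We refer to the arXiv text and have not compared it with the journal version.) For constant $a$ we have $A_\e=\hat A$ and $K_2=L=0$, so the printed statement would give $2\e^2\|M_\e\|_{L^2\to L^2}\le C\e^3$. This is impossible, because $M_\e=-\frac18\Delta\hat R$ is nonzero and does not depend on $\e$. By Theorem \ref{th}, the same contradiction arises for every $a$.

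The relation reached in \cite{P} before the final simplification is
\begin{equation}\label{7.1}
(A_\e+1)^{-1}=(S^\e)^3\hat R+\e^2(K_2+K_2^*+M_\e+L)+O(\e^3).
\end{equation}
Since $\sigma(\eta)^3=1-\frac18|\eta|^2+O(|\eta|^4)$ on $\rd$, (\ref{4.4}) gives $(S^\e)^3\hat R=\hat R-\e^2M_\e+O(\e^4)$. The two occurrences of $M_\e$ therefore cancel, whereas in \cite{P} they are added. So (\ref{7.1}) is correct and is equivalent to (\ref{2.4}).

\medskip
\textbf{Remark 2.} The potentials $G^{ij,st}$ appear here only because the correctors of \cite{P} are defined through them. One could take (\ref{3.5}) as the definition of $N_2$ and $N_3$, and the last formula in (\ref{3.6}) as the definition of $\Lambda_6$. In particular, $K_3$ and $L$ do not depend on the choice made in (\ref{3.2}).

\medskip
\textbf{Remark 3.} What we offer is the proof and not the order of approximation: an expansion with error $O(\e^4)$ is contained in \cite{SS23}, in greater generality. The use of scaling and the Floquet transform for operator estimates is due to Birman and Suslina \cite{BS}, and Steklov averaging in correctors to Zhikov and Pastukhova \cite{ZhP}. For second-order operators, the relation between cell solutions and the Taylor coefficients of the first Bloch wave is classical, as is the vanishing of odd-order terms in the first Bloch eigenvalue; see \cite{COV}. Our $\psi$ is a fourth-order analogue of the Taylor--Bloch waves of Benoit and Gloria \cite{BG}.

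Direct asymptotic analysis of the fibre problems was developed in \cite{CC,LZ,CKS}. Closest to Section 5 is the abstract variational scheme of Cooper, Kamotski and Smyshlyaev \cite{CKS}, where leading-order approximations are obtained by splitting off a component on which the form is coercive. We split along the explicit function $\psi$, whose discrepancy is already $O(|\xi|^4)$. This is why a single scalar equation, that of step $3^\circ$, produces all the correctors.

\end{document}
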